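\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hb}{\overline{H}}

\begin{document}

\title{On Lifting Projective Indecomposable $G_{(1)}$-Modules from the Socle Up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_{(1)}$ be the first Frobenius kernel of a simple, simply connected group $G$ in characteristic $p$. Sobaje used extensions of algebraic groups to lift the projective indecomposable $G_{(1)}$-modules to $G_{(1)}H$ for certain subgroups $H$ containing a maximal torus. We give a short module-theoretic proof of these results: among the $G_{(1)}H$-modules with the correct $G_{(1)}$-socle, one of largest dimension is a lift. The same proof extends the theorem on rank $1$ Levi subgroups, valid for $p \ge h-2$, from $SL_n$ to every type.
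\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a simple, simply connected $k$-group $G$, with maximal torus $T$, Weyl group $W$ and Coxeter number $h$. The Humphreys--Verma conjecture \cite{HV} predicts that each projective indecomposable module (PIM) for the Frobenius kernel $G_{(1)}$ is the restriction of a $G$-module. It holds for $p \ge 2h-4$ and in rank $2$, and is open in general (see \cite{BNPS} and \cite{DG}).

The PIMs always lift to $G_{(1)}T$, and Sobaje \cite[Section 5]{So} showed that $T$ can be enlarged in two directions. First, it can be replaced by the preimage in $N_G(T)$ of any subgroup of $W$ of order prime to $p$, and the lift is then determined by its socle. Second, it can be replaced by a rank $1$ Levi subgroup $L_\alpha$ if $p>3$ and no $c\alpha$ with $c \ge p^2$ is a weight of the endomorphism algebra of the PIM. From this he obtains lifts to $G_{(1)}L_\alpha$ for $G=SL_n$ and $p \ge h-2$.

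The proofs in \cite{So} take place in an extension of $G$ by a unipotent group of automorphisms of the PIM, constructed by Parshall and Scott \cite{PS} following Donkin \cite{D}. One filters the unipotent group, splits the extension over the subgroup in question, and checks that the splitting is compatible with $G_{(1)}$. For Levi subgroups this calls on McNinch's reduction to a Borel subgroup \cite{M}, the second cohomology of Borel subgroups \cite{BNP}, and an analysis of two-dimensional unipotent groups to exclude the Witt group.

Our purpose is to prove these theorems without any of that apparatus. We do not try to define an action on the PIM. We start from its socle, on which $G$ already acts, and enlarge this module for as long as its $G_{(1)}$-socle stays simple. Each enlargement is obstructed only by a class in $\Ext^2_{H/H_{(1)}}(V,k)$ for a simple module $V$, and if these groups vanish the process ends at the PIM. This is carried out in Section 3, after some recollections in Section 2. In Section 4 we deduce Theorems 5.2, 5.4 and 5.5 of \cite{So}, the second without the assumption $p>3$ and the third for all $G$. (The separate reduction from $G$ to a maximal unipotent subgroup in \cite[Theorem 4.2]{So} is neither used nor treated here.)

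The principle that second cohomology controls such problems is well established. Parshall and Scott \cite{PS} give a non-abelian obstruction and note that it becomes abelian in inductive settings. Rumynin and Westaway \cite{RW}, following work of Dade and Th\'evenaz on abstract groups, give a vanishing test along a filtration of the automorphism group. Both begin with a module that is stable under twisting by $G$ and correct the twisting isomorphisms, whereas we need no such data. Our inductive step is an instance of the five-term exact sequence \cite[I.6.6]{J}, which is also used in \cite{DG} to determine submodules layer by layer. The idea of controlling obstructions through the weights of the endomorphism algebra is taken from \cite{So}.

\section{Preliminaries}

\subsection{Notation}

We follow \cite{J}, and all modules are rational. We write $X(T)$ for the weight lattice, $X_1(T)$ for the restricted weights, and $\rho$ for the half-sum of the positive roots. The simple $G$-modules $L(\mu)$ with $\mu \in X_1(T)$ restrict to a complete set of pairwise non-isomorphic simple $G_{(1)}$-modules \cite[II.3.15]{J}.

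Fix $\lambda \in X_1(T)$ for the rest of the paper, and put $Q=\widehat{Q}_1(\lambda)$. This finite dimensional module is the injective hull and the projective cover of $L(\lambda)$, both over $G_{(1)}T$ and over $G_{(1)}$ \cite[II.11.3--11.5]{J}. Every PIM arises in this way. Viewing $\gamma \in pX(T)$ as a character of $G_{(1)}T/G_{(1)}$, we set
$$\Omega=\{\gamma \in pX(T) \mid L(\lambda)\otimes \gamma \text{ is a $G_{(1)}T$-composition factor of } Q\}.$$
Since $Q \otimes \gamma$ is the projective cover of $L(\lambda)\otimes\gamma$, and
$$\End_{G_{(1)}}(Q)_\gamma \cong \Hom_{G_{(1)}T}(Q\otimes\gamma,Q),$$
the set $\Omega$ is also the set of weights of the local algebra $\End_{G_{(1)}}(Q)$. Its nonzero elements are therefore the nonzero weights of the radical of this algebra, which is denoted by $\operatorname{Lie}(U_A)$ in \cite{So}.

\subsection{Modules for $G_{(1)}H$}\label{thick}

Let $H$ be a closed reduced subgroup of $G$ containing $T$, and put
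$$\Hb=G_{(1)}H/G_{(1)} \cong H/H_{(1)}.$$
By a \emph{lift} of $Q$ we mean a $G_{(1)}H$-module whose restriction to $G_{(1)}T$ is isomorphic to $Q$. Weights of $\Hb$-modules are taken with respect to $T$, so they lie in $pX(T)$.

For $\mu\in X_1(T)$ and a $G_{(1)}H$-module $M$, the space
$$F_\mu(M)=\Hom_{G_{(1)}}(L(\mu),M)$$
is an $\Hb$-module. We use three standard facts.

\begin{enumerate}
\item Evaluation embeds $L(\mu)\otimes F_\mu(M)$ in $M$ as a $G_{(1)}H$-submodule. The direct sum of these submodules over all $\mu$ is the $G_{(1)}$-socle of $M$ \cite[I.6.15]{J}.
\item The functor $F_\mu$ takes injective $G_{(1)}H$-modules to injective $\Hb$-modules, because it is right adjoint to the exact functor $L(\mu)\otimes -$.
\item Injective $G_{(1)}H$-modules are injective over the normal subgroup scheme $G_{(1)}$. The derived functors of $F_\mu$ are thus the $\Hb$-modules $\Ext^i_{G_{(1)}}(L(\mu),-)$ \cite[I.4.12, I.6.5--6.6]{J}. They can be computed from any resolution by $G_{(1)}H$-modules that are injective over $G_{(1)}$, so they are compatible with restriction from $H$ to $T$.
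\end{enumerate}

\subsection{Second Cohomology in Rank $1$}

Let $\alpha$ be a simple root and $L_\alpha \ge T$ the Levi subgroup with roots $\pm\alpha$. For $\nu \in X(T)$ with $\langle\nu,\alpha^\vee\rangle \ge 0$, let $\Delta(\nu)$ be the Weyl module for $L_\alpha$ of highest weight $\nu$, and $S(\nu)$ its simple quotient. Recall that $\Delta(\nu)$ is simple if $\langle\nu,\alpha^\vee\rangle<p$, and that by \cite[II.4.13]{J}
\begin{equation}\label{weyl}
\Ext^i_{L_\alpha}(\Delta(\nu),k)=0 \quad\text{for all } i>0.
\end{equation}
The following fact is known (see \cite{St} for a complete calculation for $SL_2$). We include the short proof.

\begin{lemma}\label{rankone}
If $\Ext^2_{L_\alpha}(S(\nu),k)\ne 0$, then $\nu=c\alpha$ for an integer $c \ge p$.
\end{lemma}

\begin{proof}
Every $L_\alpha$-module is a direct sum of submodules indexed by the cosets of $\mathbb{Z}\alpha$ in $X(T)$, so $\nu=c\alpha$ for an integer $c \ge 0$. Suppose that $c<p$, and let $R$ be the kernel of $\Delta(\nu)\to S(\nu)$. By \eqref{weyl},
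$$\Ext^2_{L_\alpha}(S(\nu),k)\cong \Ext^1_{L_\alpha}(R,k).$$
If $2c<p$, then $R=0$. Otherwise write $2c=p+r$ with $0\le r<p$, and record weights by their values on $\alpha^\vee$. The weights of $\Delta(\nu)$ are $2c,2c-2,\dots,-2c$, each occurring once. By Steinberg's tensor product theorem for $SL_2$, those of $S(\nu)$ are $\pm(p+r),\pm(p+r-2),\dots,\pm(p-r)$. All weights of $R$ are therefore less than $p$. Hence every composition factor of $R$ is a Weyl module, and $\Ext^1_{L_\alpha}(R,k)=0$ by \eqref{weyl}. In both cases we have contradicted the hypothesis.
\end{proof}

\section{A Lifting Criterion}

Let $H$ be as in Section \ref{thick}.

\begin{thm}\label{criterion}
Suppose that $\Ext^2_{\Hb}(V,k)=0$ for every simple $\Hb$-module $V$ whose weights all lie in $\Omega$. Then $Q$ has a lift to $G_{(1)}H$ with socle $L(\lambda)$.
\end{thm}

\begin{proof}
Call a $G_{(1)}H$-module \emph{admissible} if its $G_{(1)}$-socle is isomorphic to $L(\lambda)$ over $G_{(1)}H$. The module $L(\lambda)$ is admissible. An admissible module is an essential extension of $L(\lambda)$ over $G_{(1)}T$, and so embeds in $Q$ over $G_{(1)}T$. We may therefore choose an admissible module $M$ of largest dimension, and regard it as a $G_{(1)}T$-submodule of $Q$. It suffices to show that $M=Q$.

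Suppose not. Choose $\mu\in X_1(T)$ with $F_\mu(Q/M)\ne 0$, and write $F=F_\mu$. Since $F(M)=F(Q)$ and $Q$ is injective over $G_{(1)}$, the connecting map is an isomorphism of $T$-modules
$$F(Q/M)\cong E:=\Ext^1_{G_{(1)}}(L(\mu),M).$$
Now $E$ is an $\Hb$-module, because $M$ is a $G_{(1)}H$-module. Let $V$ be a simple $\Hb$-submodule of $E$. If $\mu\ne\lambda$, then $F(M)=0$. If $\mu=\lambda$, then $F(M)$ is the trivial $\Hb$-module $k$, and each weight $\gamma$ of $V$ lies in $\Omega$, since it gives an embedding of $L(\lambda)\otimes\gamma$ in $Q/M$. In either case,
\begin{equation}\label{vanish}
\Ext^2_{\Hb}(V,F(M))=0.
\end{equation}

Embed $M$ in an injective $G_{(1)}H$-module $I$, and let $Y$ be the image of $F(I)$ in $F(I/M)$. We have exact sequences of $\Hb$-modules
$$0\to F(M)\to F(I)\to Y\to 0, \qquad 0\to Y\to F(I/M)\to E\to 0.$$
As $F(I)$ is injective, the first sequence and \eqref{vanish} give $\Ext^1_{\Hb}(V,Y)=0$. By the second sequence, $V$ then lifts to a submodule $V'\cong V$ of $F(I/M)$ with $V'\cap Y=0$.

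Let $M'$ be the preimage in $I$ of the $G_{(1)}H$-submodule $L(\mu)\otimes V'$ of $I/M$. Consider a $G_{(1)}$-homomorphism $L(\eta)\to M'$ with $\eta\in X_1(T)$. Its composite with $M'\to M'/M$ is zero if $\eta\neq\mu$, and lies in $V'\cap Y=0$ if $\eta=\mu$. So $M'$ has the same $G_{(1)}$-socle as $M$. It is therefore admissible and strictly larger than $M$, a contradiction.
\end{proof}

\section{Applications to Normalizers and Levi Subgroups}

We begin with subgroups of $N_G(T)$, for which there is no cohomology at all.

\begin{thm}\label{normalizer}
Let $N_{W'}$ be the preimage in $N_G(T)$ of a subgroup $W'\le W$ of order prime to $p$. Up to isomorphism, $Q$ has exactly one lift to $G_{(1)}N_{W'}$ with socle $L(\lambda)$, and this lift is an injective module. This applies to $N_G(T)$ itself when $p\nmid |W|$.
\end{thm}

\begin{proof}
Take $H=N_{W'}$. The group $\Hb$ is an extension of $W'$ by the torus $T/T_{(1)}$, so taking $\Hb$-fixed points is exact. Hence $\Ext^2_{\Hb}(V,k)=0$ for all simple $V$, and Theorem \ref{criterion} provides a lift. For any lift $M$, the functor
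$$\Hom_{G_{(1)}H}(-,M)=\Hom_{G_{(1)}}(-,M)^{\Hb}$$
is exact on finite dimensional modules, so $M$ is injective. A lift with socle $L(\lambda)$ is thus the injective hull of $L(\lambda)$ over $G_{(1)}H$, which is unique.
\end{proof}

We turn next to Levi subgroups. There is no restriction on $p$ in the following statement.

\begin{thm}\label{levi}
Let $\alpha$ be a simple root such that $c\alpha\notin\Omega$ for every integer $c\ge p^2$. Then $Q$ has a lift to $G_{(1)}L_\alpha$ with socle $L(\lambda)$.
\end{thm}

\begin{proof}
Take $H=L_\alpha$. The Frobenius morphism identifies $\Hb$ with $L_\alpha$ \cite[I.9.5]{J}, and $S(\nu)$ corresponds to a simple $\Hb$-module of highest weight $p\nu$. By Lemma \ref{rankone}, a simple $\Hb$-module $V$ with $\Ext^2_{\Hb}(V,k)\ne0$ has highest weight $pc\alpha$ for some integer $c\ge p$. This weight is not in $\Omega$, so Theorem \ref{criterion} applies.
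\end{proof}

It remains to bound $\Omega$. For this we use the classical device of tensoring with the Steinberg module $\St=L((p-1)\rho)$, as in \cite{HV} and \cite[II.11]{J}.

\begin{thm}\label{bound}
Let $G$ be of any type, and suppose that $p\ge h-2$. Then for every simple root $\alpha$, the module $Q$ has a lift to $G_{(1)}L_\alpha$ with socle $L(\lambda)$. In particular, this holds for $G=SL_n$ when $p\ge n-2$.
\end{thm}

\begin{proof}
We first note that every weight $\tau$ of $\St$ satisfies
\begin{equation}\label{steinberg}
|\langle\tau,\alpha^\vee\rangle|\le (p-1)(h-1).
\end{equation}
Indeed, the weights of $\St$ are $W$-stable and at most $(p-1)\rho$, each of $\pm\alpha^\vee$ is $W$-conjugate to a dominant coroot $\beta^\vee$, and $\langle\rho,\beta^\vee\rangle\le h-1$.

The module $\St$ is injective over $G_{(1)}T$ \cite[II.10.2]{J}, and hence so is $L(\lambda)\otimes\St\otimes\St^*$. The latter contains $L(\lambda)$, and therefore contains $Q$. Suppose now that $c\alpha\in\Omega$, and choose a weight $\sigma$ of $L(\lambda)$ with $\langle\sigma,\alpha^\vee\rangle$ as large as possible. Then $\sigma+c\alpha$ is a weight of $Q$, so
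$$\sigma+c\alpha=\sigma'+\tau-\tau'$$
for a weight $\sigma'$ of $L(\lambda)$ and weights $\tau,\tau'$ of $\St$. Pairing with $\alpha^\vee$ and using \eqref{steinberg}, we obtain
$$c\le (p-1)(h-1)\le (p-1)(p+1)<p^2.$$
The result now follows from Theorem \ref{levi}.
\end{proof}

\begin{remark}
Lemma \ref{rankone} cannot be improved, since $H^2(SL_2,L(2p))\neq0$ \cite{St}. To go beyond the hypothesis of Theorem \ref{levi} by this method, one would have to show that the particular obstruction classes met in the proof of Theorem \ref{criterion} vanish, even though the groups containing them need not.
\end{remark}

\end{document}
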